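\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\COrb}{\overline{\mathcal{O}}}

\begin{document}

\title{Born's rule from the rotated copies of one measurement in a two-dimensional Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The projective measurements of a qubit admit dispersion-free probabilities, so a Gleason-type theorem in dimension two needs further input. This paper shows that the rotated copies of one three-outcome measurement, the trine, are enough. No continuity or measurability is assumed, and an error $\varepsilon$ in the hypothesis causes an error $O(\varepsilon)$ in Born's rule. This removes the continuity hypothesis of Caves, Fuchs, Manne and Renes. When outcomes may be merged, a necessary and sufficient condition is found for the rotated copies of an arbitrary finite qubit measurement to force Born's rule. The eight-parameter measurement set of Wright and Weigert is reduced to four parameters, which is optimal. In every dimension $d\ge2$ and for every $N>d$, the $N$-outcome rank-one measurements with equal traces are shown to force Born's rule. All of this follows from the solution of Cauchy's equation on the congruent copies of a single triangle in $\mathbb{R}^3$.
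\end{abstract}

\section{Introduction and preliminaries}

Recall that a \textit{measurement} (a POVM) on $\mathbb{C}^d$ is a finite list $\E=(\hat E_1,\dots,\hat E_N)$ of positive operators, called \textit{effects}, whose sum is $\hat 1$. Zero effects are omitted from the list and given probability zero. A measurement is \textit{commutative} if its effects commute, and it is a \textit{context} if they are projection operators. For a set $X$ of outcomes, put $\hat E_X=\sum_{i\in X}\hat E_i$. The blocks $X$ of a partition of the outcomes then define a new measurement, a \textit{coarse-graining} of $\E$.

Let $\mathcal M$ be a set of measurements. A \textit{frame function} on $\mathcal M$ assigns a number $\Pr[\hat E]\in[0,1]$ to each effect occurring in $\mathcal M$ so that
\begin{equation}\label{FF}
   \sum_i \Pr[\hat E_i]=1 \qquad\text{for every }\E\in\mathcal M .
\end{equation}
If $\mathcal M$ is closed under coarse-graining, this amounts to Gleason's axioms within each measurement:
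\begin{equation}\label{GL}
   \Pr[\hat E_{X\cup Y}]=\Pr[\hat E_X]+\Pr[\hat E_Y]\quad (X\cap Y=\varnothing),
   \qquad \Pr[\hat 1]=1 .
\end{equation}
Let us say that $\mathcal M$ \textit{forces Born's rule} if every frame function on $\mathcal M$ has the form
\begin{equation}\label{BORN}
   \Pr[\hat E]=\Tr[\rho\hat E]
\end{equation}
for a density operator $\rho$. Gleason's theorem \cite{Gleason} says that the rank-one contexts force Born's rule when $d\ge3$.

For $d=2$ they do not. To see why, write a qubit effect in terms of the Pauli operators:
\begin{equation}\label{BLOCH}
   \hat E=w\hat 1+x\cdot\hat\sigma,\qquad x\in\mathbb R^3,\quad |x|\le\min(w,1-w).
\end{equation}
Unitary conjugations act on $x$ as the rotations of $\mathbb R^3$. Two effects commute exactly when their vectors are parallel, and a nonzero effect has rank one exactly when $|x|=w$. Born's rule reads $\Pr[\hat E]=w+v\cdot x$ with $|v|\le1$. Now take any function $K$ with $K(rx)=rK(x)$ for all real $r$ and $|K(x)|\le|x|$. Then
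\begin{equation}\label{K}
   \Pr[\hat E]=w+K(x)
\end{equation}
satisfies (\ref{FF}) on every commutative measurement. If $|K(x)|=|x|$ for all $x$, this frame function is \textit{dispersion-free} on the contexts, taking only the values 0 and 1 there, and it is not affine on any sphere $|x|=a>0$. Some further input is therefore unavoidable (see also \cite{Hall}).

Bolotin \cite{Bolotin} proposes to keep the Boolean lattices of the three Pauli contexts separate. In an eigenstate of one context the events of the other two are then indeterminate, and they are assigned equal probabilities. This reproduces the value $1/2$ that Born's rule gives in that situation. However, the argument covers only six states and three contexts, and it rests on an appeal to indifference, which cannot produce the other values of (\ref{BORN}).

A second remedy is to enlarge $\mathcal M$. The set of all measurements forces Born's rule \cite{Busch,Caves}, and so does the set of those with at most three outcomes \cite{Granstrom}. Rank-one measurements with arbitrary traces and a fixed number $N\ge d+2$ of outcomes are treated in \cite{Benedetto}. Wright and Weigert \cite{Wright} showed that classical mixtures of projective measurements suffice. Their proof uses the measurements
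\begin{equation}\label{WW}
   (\hat E,\hat 1-\hat E),\qquad
   \Big(\frac{\hat E}{2},\frac{\hat E}{2},\hat 1-\hat E\Big),\qquad
   \Big(\frac{\hat E}{2},\frac{\hat F}{2},\hat 1-\frac{\hat E+\hat F}{2}\Big)
\end{equation}
for all effects with $\hat E+\hat F\le\hat 1$. For a qubit this is an eight-parameter family, and they leave open whether a smaller one would do.

The result closest to the present one is due to Caves, Fuchs, Manne and Renes \cite{Caves}. It concerns the three-parameter family of \textit{trines},
\begin{equation}\label{TRINE}
   \hat E_i=\tfrac13(\hat 1+n_i\cdot\hat\sigma),\qquad |n_i|=1,\quad n_1+n_2+n_3=0 .
\end{equation}
Using spherical harmonics, they proved that every \textit{continuous} frame function on the trines obeys Born's rule. Yet continuity excludes dispersion-free probabilities from the outset, and deriving it is the hard part of Gleason's own proof. Because of this hypothesis, the result is not counted as a Gleason-type theorem in \cite[Sec.~3.3]{Wright}.

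Other remedies add a principle of a different kind, such as rationality of betting \cite{Benavoli} or consistency with composite systems \cite{Fiorentino}. The latter reduces the qubit case to Gleason's theorem in a larger space.

The present paper stays with a single system and assumes no regularity. Denote by $\Orb(\E)$ the \textit{orbit} of a measurement, that is, the set of all lists $(\hat U\hat E_i\hat U^\dagger)_i$ with $\hat U$ unitary. Denote by $\COrb(\E)$ the set of all coarse-grainings of members of $\Orb(\E)$. It is shown that the trines force Born's rule, that they do so stably, and that no other nontrivial qubit orbit with at most three outcomes forces it (Theorem \ref{T:trine}). The qubit measurements for which $\COrb(\E)$ forces Born's rule are determined completely (Theorem \ref{T:class}). Finally, in any finite dimension, it is enough to impose linearity on pairs of rank-one projection operators at one fixed angle (Theorem \ref{T:angle}). This gives the four-parameter reduction of (\ref{WW}) and the extension of Gleason's theorem to $N>d$ outcomes.

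\section{The structure of frame functions on an orbit}

The vectors of a noncommutative three-outcome qubit measurement are the sides of a triangle. So let $a_1,a_2,a_3$ be the side lengths of a nondegenerate triangle. Let $S$ be the unit sphere of $\mathbb R^3$ and put $S_i=a_iS$. Call $(x_1,x_2,x_3)$ a \textit{triad} if $x_i\in S_i$ and $x_1+x_2+x_3=0$. Orthogonal maps send triads to triads, and any two triads differ by a rotation. Consider \textit{bounded} functions $f_i:S_i\to\mathbb R$ such that
\begin{equation}\label{EQ}
   f_1(x_1)+f_2(x_2)+f_3(x_3)=0\qquad\text{for every triad.}
\end{equation}
The first goal is to show that they are affine.

Cauchy's equation has been studied for all pairs of vectors of equal length \cite{Ger} and, for measurable functions, for almost all pairs of points of a hypersurface \cite{Charalambides}. In (\ref{EQ}) the angle between the vectors is fixed as well. Three tools below are borrowed. Invariant means are a known device for functional equations \cite{Szekelyhidi}. Symmetrizing about a nearly extremal point and then spreading an oscillation bound over the sphere comes from Gleason \cite{Gleason}. Comparing latitudes along descending paths comes from Piron \cite{Piron} and from Cooke, Keane and Moran \cite{Cooke}.

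One elementary fact will be used repeatedly. If $0<\beta\le\pi/2$, two points of a sphere at angular distance at most $2\beta$ are both at angular distance exactly $\beta$ from some third point. In particular, on a sphere of radius $a\ge\ell>0$,
\begin{equation}\label{TWO}
   |x-y|\le\ell\quad\Longrightarrow\quad |x-z|=|y-z|=\ell\ \text{ for some $z$ on the sphere.}
\end{equation}

\textit{Step 1: averages over circles.} Fix $u\in S$. Describe a point $x$ of any of the spheres by its \textit{height} $t=x\cdot u$ and its longitude $\theta$ about $u$. Like every abelian group, $\mathbb R/2\pi\mathbb Z$ has an invariant mean \cite{Greenleaf}. This is a positive, normalized, translation-invariant linear functional defined on \textit{all} bounded real functions on the group. Let $\bar f_i(t)$ be the mean of $\theta\mapsto f_i(t,\theta)$, for $|t|\le a_i$.

Let $\Omega$ be the set of height triples of triads. Rotating a triad has the same effect on its heights as moving $u$. Hence $\Omega$ consists of the triples $(y\cdot x_i)_i$, where the triad is fixed and $y$ runs over the closed unit disc in its plane. Thus $\Omega$ is a filled ellipse in the plane $t_1+t_2+t_3=0$, and the $i$-th coordinate maps its interior onto $(-a_i,a_i)$. Averaging (\ref{EQ}) over the rotations about $u$ gives
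\begin{equation}\label{AV}
   \bar f_1(t_1)+\bar f_2(t_2)+\bar f_3(t_3)=0\qquad\text{on }\Omega .
\end{equation}
Take an interior point $(t_1,t_2,t_3)$ and put $\alpha_i(s)=\bar f_i(t_i+s)-\bar f_i(t_i)$. Then $\sum_i\alpha_i(s_i)=0$ for small $s_i$ with zero sum. Setting one $s_i$ to zero gives $\alpha_j(s)=-\alpha_k(-s)$ for $j\ne k$. So the $\alpha_i$ are one odd function $\alpha$, and $\alpha(s+s')=\alpha(s)+\alpha(s')$ near zero. A bounded local solution of Cauchy's equation is linear near zero.

The slope is locally constant on the connected interior of $\Omega$, so it is a single number $\kappa(u)$. It follows that
\begin{equation}\label{MEAN}
   \bar f_i(t)=c_i(u)+\kappa(u)\,t,\qquad \sum_i c_i(u)=0,
\end{equation}
for $|t|<a_i$. If a triad has $x_i=\pm a_iu$, its other two vectors are not parallel to $u$. Therefore (\ref{AV}) extends (\ref{MEAN}) to $t=\pm a_i$. At these heights the circle is a single point, and so
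\begin{equation}\label{POLE}
   f_i(\pm a_iu)=c_i(u)\pm a_i\kappa(u).
\end{equation}

\textit{Step 2: differences along chords.} Let $R$ be the reflection in the plane $u^\perp$, and put
\begin{equation}
   D_i=f_i-f_i\circ R,\qquad\text{that is,}\qquad D_i(t,\theta)=f_i(t,\theta)-f_i(-t,\theta).
\end{equation}
As $u$ and $\theta$ vary, $D_i(t,\theta)$ runs over the differences of $f_i$ along all chords of $S_i$ of length $2t$. Let $\gamma=(a_3^2-a_1^2-a_2^2)/2$ be the value of $x_1\cdot x_2$ on triads. Let $h\le\min(a_1,a_2)$ be the altitude of the triangle over the side $a_3$. Since $a_1^2a_2^2-\gamma^2=a_3^2h^2$,
\begin{equation}
   (a_1^2-t^2)(a_2^2-t^2)-(\gamma+t^2)^2=a_3^2(h^2-t^2).
\end{equation}
For $0<t<h$ one can therefore define $\omega(t)\in(0,\pi)$ by
\begin{equation}
   \cos\omega(t)=\frac{\gamma+t^2}{\sqrt{(a_1^2-t^2)(a_2^2-t^2)}},
   \qquad\text{so that}\qquad
   \cot^2\omega(t)=\frac{(\gamma+t^2)^2}{a_3^2(h^2-t^2)} .
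\end{equation}
The last expression is a nonconstant rational function. Hence the continuous function $\omega$ is not constant on any interval.

The points $x_1=(t,\theta)\in S_1$ and $x_2=(-t,\theta\pm\omega(t))\in S_2$ satisfy $x_1\cdot x_2=\gamma$. They belong to a triad whose third vector has height zero and is fixed by $R$. Subtracting the equations (\ref{EQ}) for this triad and for its mirror image yields, for both signs,
\begin{equation}\label{CHORD}
   D_1(t,\theta)=D_2(t,\theta\pm\omega(t)),\qquad 0<t<h .
\end{equation}
Comparing the two signs gives
\begin{equation}\label{PER}
   D_1(t,\theta+2\omega(t))=D_1(t,\theta).
\end{equation}

\textit{Step 3: the even part is constant.} The negative of a triad is a triad, so the even and the odd parts of the $f_i$ solve (\ref{EQ}) separately. Suppose first that the $f_i$ are even. Then $D_1(t,\theta+\pi)=-D_1(t,\theta)$. Choose $0<t<h/2$ with $\omega(t)=j\pi/(2m)$, where $j,m$ are positive integers and $j$ is odd. This is possible because such angles are dense. Applying (\ref{PER}) $m$ times gives $D_1(t,\theta+\pi)=D_1(t,\theta)$.

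Hence $D_1(t,\cdot)=0$ for every $u$, so $f_1$ has equal values at the ends of each chord of length $2t$. By (\ref{TWO}) it is locally constant, and thus constant. After relabelling, the same holds for $f_2$ and $f_3$.

From now on, let the $f_i$ be odd. By (\ref{POLE}), $c_i(u)=0$ and $f_i(a_iu)=a_i\kappa(u)$. So all three functions are restrictions of one odd, positively homogeneous function on $\mathbb R^3$,
\begin{equation}\label{F}
   F(ru)=r\kappa(u),\qquad r\ge0,\quad u\in S .
\end{equation}
It is bounded on $S$, and its mean over the circle of $S_i$ at height $t$ is $tF(u)$.

\textit{Step 4: $F$ is continuous if the triangle is not equilateral.} Label the sides so that $\lambda=a_1/a_2<1$, and put
\begin{equation}
   \delta(s)=\sup\{|F(x)-F(y)|:\ x,y\in S,\ |x-y|=2s\}<\infty .
\end{equation}
Take the supremum of the absolute value of (\ref{CHORD}) over $u$ and $\theta$. By homogeneity this gives $a_1\delta(t/a_1)=a_2\delta(t/a_2)$, that is,
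\begin{equation}
   \delta(\lambda s)=\lambda\,\delta(s),\qquad 0<s<h/a_1 .
\end{equation}
Fix such an $s\le 1/2$. By (\ref{TWO}), any $x,y\in S$ with $|x-y|\le2\lambda^ks$ satisfy $|F(x)-F(y)|\le2\lambda^k\delta(s)$. Letting $k\to\infty$ proves continuity.

\textit{Step 5: $F$ is continuous if the triangle is equilateral.} By homogeneity one may take $a_i=1$. Call $x,y\in S$ \textit{adjacent} if $x\cdot y=1/2$. Then $x-y\in S$, and (\ref{EQ}) says that
\begin{equation}\label{ADJ}
   F(x)-F(y)=F(x-y)\qquad\text{for adjacent }x,y .
\end{equation}
For $|s|,|t|<1$, a point at height $s$ has an adjacent point at height $t$ exactly when $s^2-st+t^2\le3/4$. Their longitudes then differ by $\pm\varphi(s,t)$, where $\varphi(s,t)\in[0,\pi]$ and
\begin{equation}
   \cos\varphi(s,t)=\frac{1/2-st}{\sqrt{(1-s^2)(1-t^2)}} .
\end{equation}

Let $M=\sup_SF\ge0$. Given $\varepsilon>0$, choose the pole $u$ so that $F(u)\ge M-\varepsilon$. The function $D=F-F\circ R$ also satisfies (\ref{ADJ}). Since $F$ is odd,
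\begin{equation}\label{UP}
   D(x)\le F(x)+M\le 2M\qquad (x\in S).
\end{equation}
Let $V(t)$ be the set of values of $D$ on the circle of $S$ at height $t$. Clearly $V(0)=\{0\}$. If $x$ has height $1/2$, then $x$ and $Rx$ are adjacent and $x-Rx=u$. So $V(\pm1/2)=\{\pm F(u)\}$.

Every point at a height $s\in(0,1)$ is adjacent to a point at height $1/2$. If $s<1/2$, it is also adjacent to a point at height $-1/2$. For $0<r<1/2$, the rule (\ref{ADJ}) therefore gives
\begin{align}
   F(u)-V(r)&\subseteq V(\tfrac12-r), & F(u)-V(\tfrac12-r)&\subseteq V(r),\nonumber\\
   V(\tfrac12-r)+F(u)&\subseteq V(1-r), & V(1-r)-F(u)&\subseteq V(\tfrac12-r).
\end{align}
Together these inclusions show that
\begin{equation}\label{FLIP}
   V(1-r)=2F(u)-V(r),\qquad 0<r<\tfrac12 .
\end{equation}
In view of (\ref{UP}), it follows that
\begin{equation}\label{POS}
   D(r,\theta)\ge-2\varepsilon,\qquad 0<r<\tfrac12 .
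\end{equation}

Now let $0<t<s<1/2$, and let $\theta,\theta'$ be arbitrary. For $r\in(t,s)$, consider a path of adjacent points that starts at $(s,\theta)$, descends to height $r$, makes $k$ steps at that height, and descends to height $t$. With the plus sign at every step, the longitude advances by
\begin{equation}
   \varphi(s,r)+k\,\varphi(r,r)+\varphi(r,t).
\end{equation}
This is continuous in $r$, the outer terms are bounded, and $\varphi(r,r)$ is strictly increasing. For large $k$ its range thus contains an interval of length $2\pi$, and $r$ can be chosen so that the path ends at $(t,\theta')$. By (\ref{ADJ}) and $V(0)=\{0\}$, the level steps do not change $D$. By (\ref{ADJ}) and (\ref{POS}), each of the two descents increases $D$ by at most $2\varepsilon$. Hence
\begin{equation}
   D(t,\theta')\le D(s,\theta)+4\varepsilon\qquad\text{for all }\theta,\theta' .
\end{equation}
The mean of $D(s,\cdot)$ is $2sF(u)\le2sM$. Taking this mean and letting $s\downarrow t$ gives $D(t,\theta')\le2tM+4\varepsilon$. By (\ref{UP}) and (\ref{FLIP}), every $x\in S$ at height $1-t$ then satisfies
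\begin{equation}
   F(x)\ge D(x)-M\ge M-6\varepsilon-2tM .
\end{equation}
Let $\osc(x)$ be the infimum of $\sup_UF-\inf_UF$ over the neighbourhoods $U$ of $x$ in $S$. The last inequality shows that $\osc(u)\le6\varepsilon$.

To spread this bound, let $x,y$ be adjacent and let $U$ be an open neighbourhood of $x$. The point $y-x$ is adjacent to $y$. Near it, choose two points $z_1,z_2$ adjacent to $y$, with $y-z_j\in U$ and with $y,z_1,z_2$ linearly independent. The circles of points adjacent to $z_1$ and to $z_2$ cross transversally at $y$.

Given $y_1,y_2$ close to $y$, apply to $z_j$ a small rotation that takes $y$ to $y_j$. This gives a point $z_j'$ close to $z_j$ and adjacent to $y_j$. By transversality, some point $y'$ close to $y$ is adjacent to both $z_1'$ and $z_2'$. By (\ref{ADJ}),
\begin{equation}
   F(y_j)-F(y')=F(y_j-z_j')-F(y'-z_j'),\qquad j=1,2 .
\end{equation}
The arguments on the right lie in $U$ once $y_1,y_2$ are close enough to $y$. Thus $\osc(y)\le2\,\osc(x)$. Every point of $S$ is reached from $u$ in at most three steps of angle $\pi/3$, so $\osc\le48\varepsilon$ everywhere. As $\varepsilon$ is arbitrary, $F$ is continuous.

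\textit{Step 6: $F$ is linear.} Return to an arbitrary triangle. If $\omega(t)/\pi$ is irrational, then (\ref{PER}) and continuity make $D_1(t,\cdot)$ constant. Such $t$ are dense in $(0,h)$, so $D_1(t,\cdot)$ is constant for all $t\in(0,h)$. The constant equals the mean $2tF(u)=F(2tu)$. In other words,
\begin{equation}\label{LIN}
   F(x)-F(y)=F(x-y)\qquad\text{for }x,y\in S_1,\ |x-y|<2h .
\end{equation}
Let $y,z\in\mathbb R^3$ be linearly independent. For small $\eta>0$, the triangle with vertices $0$, $\eta y$, $\eta(y+z)$ has circumradius less than $a_1$ and sides shorter than $2h$. A translate of it is inscribed in $S_1$. Applying (\ref{LIN}) to its three sides and dividing by $\eta$ gives $F(y+z)=F(y)+F(z)$. Being odd and homogeneous, $F$ is linear.

So the bounded solutions of (\ref{EQ}) form the five-dimensional space
\begin{equation}\label{L}
   L=\Big\{f_i(x)=c_i+v\cdot x:\ v\in\mathbb R^3,\ c_1+c_2+c_3=0\Big\}.
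\end{equation}

\textit{Step 7: stability.} For any bounded triple $f=(f_1,f_2,f_3)$, put $\|f\|=\max_i\sup|f_i|$. Let $\Delta(f)$ be the supremum of $|\sum_if_i(x_i)|$ over all triads. Suppose that no constant $C$ gives $\mathrm{dist}(f,L)\le C\Delta(f)$ for all $f$. Subtracting nearest points of $L$ and rescaling, one finds triples $f^k$ with
\begin{equation}\label{BAD}
   \|f^k\|=\mathrm{dist}(f^k,L)=1,\qquad \Delta(f^k)\to0 .
\end{equation}
Take all limits along a fixed free ultrafilter on the integers. For any rotations $g_k$, the pointwise limit of $f^k\circ g_k$ solves (\ref{EQ}) and is bounded by 1. It therefore lies in $L$, with $|v|\le1/a_i$. Any two chords of $S_i$ of the same length $\ell$ differ by a rotation, so for $x_k,y_k\in S_i$,
\begin{equation}\label{EQUI}
   |x_k-y_k|=\ell\quad\Longrightarrow\quad \lim|f_i^k(x_k)-f_i^k(y_k)|\le\ell/a_i .
\end{equation}
Let $f=\lim f^k\in L$, and let $x_k\in S_i$ be any sequence, with limit $x$. By (\ref{TWO}) and (\ref{EQUI}), $\lim|f_i^k(x_k)-f_i^k(x)|\le2\ell/a_i$ for every small $\ell$. Since $f_i$ is continuous, $\lim|f_i^k(x_k)-f_i(x_k)|=0$. Choosing $x_k$ where $|f_i^k-f_i|$ is within $1/k$ of its supremum gives $\lim\|f^k-f\|=0$. This contradicts (\ref{BAD}) and completes the proof of the following theorem.

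\begin{theorem}\label{T:triangle}
For every nondegenerate triangle, the bounded solutions of \textup{(\ref{EQ})} are exactly the affine triples \textup{(\ref{L})}. Moreover, there is a constant $C$, depending only on the triangle, such that $\mathrm{dist}(f,L)\le C\Delta(f)$ for every bounded triple $f$.
\end{theorem}

Let us now turn to qubit measurements. Write $\hat E_i=w_i\hat 1+b_i\cdot\hat\sigma$, and call $\E$ \textit{nontrivial} if some $b_i\ne0$. If $\E$ is noncommutative and has three outcomes, then $(b_1,b_2,b_3)$ is a triad of a nondegenerate triangle. Given a frame function on $\Orb(\E)$, Theorem \ref{T:triangle} applies to $f_i(x)=\Pr[w_i\hat 1+x\cdot\hat\sigma]-w_i$. It yields
\begin{equation}\label{AFF}
   \Pr[w_i\hat 1+x\cdot\hat\sigma]=q_i+v\cdot x\quad\text{for }|x|=|b_i|,\qquad \sum_iq_i=1 .
\end{equation}

The same formula holds on $\COrb(\E)$ for a noncommutative $\E$ with any number of outcomes. Indeed, if $\hat E_i$ and $\hat E_j$ do not commute, apply (\ref{AFF}) to the coarse-graining $(\hat E_i,\hat E_j,\hat 1-\hat E_i-\hat E_j)$. The frame function is then affine on the orbits of $\hat E_i$ and $\hat E_j$, with the same slope. The slope of an affine function on a sphere is unique. Any two effects of $\E$ with nonzero vectors either fail to commute or both fail to commute with a third, so one $v$ serves for all of them. For $b_i=0$ there is nothing to prove.

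By (\ref{GL}) and (\ref{AFF}), the Haar average of $\Pr$ over the orbit of $\hat E_X$ is $\sum_{i\in X}q_i$. Hence $q$ solves the finite linear system
\begin{equation}\label{SYS}
   \sum_iq_i=1,\qquad \sum_{i\in X}q_i=\sum_{i\in Y}q_i\ \text{ if $\hat E_X$ and $\hat E_Y$ have the same eigenvalues.}
\end{equation}
One solution is $q_i=w_i$. If it is the only one, then $\Pr[\hat E]=w+v\cdot x$ on all effects of $\COrb(\E)$. If in addition some $\hat E_i$ has rank one, then $\Pr\ge0$ on its orbit gives $|v|\le1$, which is Born's rule.

For a nontrivial $\E$, each of the three conditions just used is necessary. If $\E$ is commutative, (\ref{K}) gives a frame function that is not affine. If no $\hat E_i$ has rank one, then $|b_i|<w_i$ for all $i$. In that case $w+v\cdot x$ remains a frame function for $|v|$ slightly above 1, and by uniqueness of the slope it comes from no density operator. Lastly, suppose that (\ref{SYS}) has a solution $q\ne w$. Moving $q$ towards $w$ makes it positive, and then $\Pr[\hat U\hat E_X\hat U^\dagger]=\sum_{i\in X}q_i$ is a well-defined frame function. Its slope is zero, so Born's rule would require $q=w$. This proves the following criterion.

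\begin{theorem}\label{T:class}
Let $\E$ be a nontrivial qubit measurement. Then $\COrb(\E)$ forces Born's rule if and only if
\begin{enumerate}[\upshape(a)]
\item $\E$ is noncommutative,
\item some effect of $\E$ has rank one, and
\item $q_i=\frac12\Tr\hat E_i$ is the only solution of \textup{(\ref{SYS})}.
\end{enumerate}
Under \textup{(a)} alone, every frame function on $\COrb(\E)$ has the form \textup{(\ref{AFF})}.
\end{theorem}

For the trines no coarse-graining is needed. Their three effects lie on one orbit, so $q_i=1/3=w_i$ in (\ref{AFF}), and positivity gives $|v|\le1$.

Suppose next that (\ref{FF}) holds on the trines only up to an error $\varepsilon$. The three functions $f_i$ coincide and the $c_i$ in (\ref{L}) sum to zero. Averaging the estimate of Theorem \ref{T:triangle} over $i$ therefore gives $|\Pr[\hat E]-\frac13-v\cdot x|\le C\varepsilon$, where $|x|=1/3$. Positivity gives $|v|\le1+3C\varepsilon$, so shrinking $v$ into the unit ball adds at most $C\varepsilon$ to the error.

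Conversely, let $\E$ be nontrivial with at most three outcomes, and let $\Orb(\E)$ force Born's rule. The first two counterexamples above show that $\E$ is noncommutative, hence has three outcomes, and has a rank-one effect. If its effects were not all unitarily equivalent, one of them would be equivalent to neither of the others. Assigning 1 to its orbit and 0 to the rest would give a frame function with zero slope and $q\ne w$. So all three effects have rank one and trace $2/3$, and $\E$ is a trine. Altogether, with $C_0=2C$, one has the following.

\begin{theorem}\label{T:trine}
The trines force Born's rule. They are the only orbit of a nontrivial qubit measurement with at most three outcomes that does so. Moreover, there is an absolute constant $C_0$ with the following property. If a $[0,1]$-valued assignment satisfies $|\sum_i\Pr[\hat E_i]-1|\le\varepsilon$ on every trine, then for some density operator $\rho$ and every trine effect $\hat E$,
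\begin{equation}
   \big|\Pr[\hat E]-\Tr[\rho\hat E]\big|\le C_0\,\varepsilon .
\end{equation}
\end{theorem}

Theorem \ref{T:triangle} can also be applied to projection operators directly, in any dimension $d\ge2$. Fix $\tau\in(0,1)$. Let $p$ be a bounded real function on the rank-one projection operators of $\mathbb C^d$ such that
\begin{equation}\label{ANGLE}
   p(\hat P)+p(\hat Q)\ \text{ depends only on }\ \hat P+\hat Q\qquad\text{for pairs with }\Tr[\hat P\hat Q]=\tau .
\end{equation}
Within a two-dimensional subspace, such pairs correspond to unit Bloch vectors $n,m$ with $n\cdot m=2\tau-1\ne\pm1$. The triples $(n,m,-n-m)$ are the triads of a nondegenerate isosceles triangle. Put $f_1=f_2=p$ and $f_3(-n-m)=-p(\hat P)-p(\hat Q)$, which is well defined by (\ref{ANGLE}). Theorem \ref{T:triangle} shows that $p$ is affine on this Bloch sphere.

Consequently, the function $H(\psi)=\|\psi\|^2p(\hat P_\psi)$, where $\hat P_\psi$ projects onto $\psi$ and $H(0)=0$, is a Hermitian quadratic form on every two-dimensional subspace. It thus satisfies the parallelogram law on $\mathbb C^d$. By the argument of Jordan and von Neumann \cite{Jordan}, its polarization is additive in each variable. Homogeneity and Hermitian symmetry of the polarization involve only two vectors at a time, so they hold as well. Hence $H$ is a Hermitian quadratic form on $\mathbb C^d$, which is the following statement.

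\begin{theorem}\label{T:angle}
Let $d\ge2$. If a bounded real function $p$ on the rank-one projection operators of $\mathbb C^d$ satisfies \textup{(\ref{ANGLE})} for a single $\tau\in(0,1)$, then $p(\hat P)=\Tr[\hat A\hat P]$ for a Hermitian operator $\hat A$.
\end{theorem}

Two consequences follow. First, consider the qubit measurements (\ref{WW}), but keep the third kind only for the pairs
\begin{equation}\label{PAIRS}
   (\hat E,\hat F)=(s\hat P,\,t\hat P),\qquad \big(s\hat P,\,t(\hat 1-\hat P)\big),\qquad \big(\tfrac12\hat P,\,\tfrac12\hat Q\big).
\end{equation}
Here $\hat P,\hat Q$ are rank-one projection operators with $\Tr[\hat P\hat Q]=1/2$, and $s,t\ge0$ are subject to $\hat E+\hat F\le\hat1$. As in \cite{Wright}, the first two kinds in (\ref{WW}) give $\Pr[\hat E/2]=\Pr[\hat E]/2$. The first and third then give $\Pr[\hat E+\hat F]=\Pr[\hat E]+\Pr[\hat F]$ for the pairs kept.

The first pairs in (\ref{PAIRS}) yield $\Pr[s\hat P]=s\Pr[\hat P]$, by Cauchy's equation and boundedness. The third pairs yield (\ref{ANGLE}), so $\Pr[\hat P]=\Tr[\rho\hat P]$ with $\rho$ Hermitian. The second pairs extend this formula to all effects through the spectral decomposition. Positivity and normalization make $\rho$ a density operator.

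\begin{corollary}
The subset of the Wright--Weigert measurements \textup{(\ref{WW})} selected by \textup{(\ref{PAIRS})} forces Born's rule on all qubit effects.
\end{corollary}

This subset is a finite union of smooth families with at most four parameters. The number four cannot be lowered, since the qubit effects themselves form a four-dimensional set.

Second, let $\mathcal M_{d,N}$ be the set of measurements on $\mathbb C^d$ with $N$ rank-one effects of equal trace $d/N$. For $N>d\ge2$ it contains the measurement built on the unit vectors
\begin{equation}
   \psi_k=d^{-1/2}\big(e^{2\pi ijk/N}\big)_{j=0}^{d-1},\quad 0\le k<N,\qquad
   \tau=|\langle\psi_0|\psi_1\rangle|^2=\frac{\sin^2(\pi d/N)}{d^2\sin^2(\pi/N)}\in(0,1).
\end{equation}
Any pair $\hat P,\hat Q$ with $\Tr[\hat P\hat Q]=\tau$ is unitarily equivalent to $\hat P_{\psi_0},\hat P_{\psi_1}$. It therefore supplies the first two effects of a member of $\mathcal M_{d,N}$. Replacing it by another pair with the same sum gives another member. So, for any frame function, $p(\hat P)=\frac Nd\Pr[\frac dN\hat P]$ satisfies (\ref{ANGLE}). The operator given by Theorem \ref{T:angle} is positive because $p\ge0$, and it has unit trace by (\ref{FF}). Together with Gleason's theorem for $N=d\ge3$ and the example (\ref{K}) for $N=d=2$, this settles every case.

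\begin{corollary}
For $N\ge d\ge2$, the set $\mathcal M_{d,N}$ forces Born's rule if and only if $(d,N)\ne(2,2)$.
\end{corollary}

\section{Concluding remarks}

Return to the three Pauli contexts of \cite{Bolotin}. Choosing one of them at random and measuring it is a noncommutative measurement $\E$ with six rank-one effects $\hat P/3$. These have the same eigenvalues, so all three conditions of Theorem \ref{T:class} hold. For every frame function on $\COrb(\E)$, the probability of the outcome $\hat P$, given that its context was chosen, is therefore
\begin{equation}
   p(\hat P)=3\Pr[\hat P/3]=\Tr[\rho\hat P].
\end{equation}
If $p(|\Phi\rangle\langle\Phi|)=1$, then $\rho=|\Phi\rangle\langle\Phi|$, and for every unit vector $|\Psi\rangle$,
\begin{equation}
   p(|\Psi\rangle\langle\Psi|)=|\langle\Phi|\Psi\rangle|^2 .
\end{equation}
The value $1/2$ of \cite{Bolotin} is the special case of eigenstates of two different Pauli operators, and no dispersion-free $p$ remains. The assumption used in place of indifference is that the axioms (\ref{GL}) hold in every rotated copy of this one measurement. Theorem \ref{T:class} applies equally to two Pauli contexts. It also applies to the tetrahedral measurement, whose orbit without coarse-graining does not force Born's rule \cite{Caves}.

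As noted in the Introduction, commutative measurements leave room for dispersion-free probabilities. A unitarily invariant set with a nontrivial member can thus force Born's rule for a qubit only if it contains a noncommutative orbit, which has three parameters and at least three outcomes. The trines attain both minima.

Two questions remain open. The constant $C_0$ comes from a compactness argument, and its best value is not determined here. Also, for an orbit with four or more outcomes and no coarse-graining, the present method does not decide when frame functions must be continuous.

\end{document}
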